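\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uint}{{[0,1]}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\XC}{\mathrm{XC}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\LCC}{\mathrm{LCC}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

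\title{Locally connected choice, contractible choice and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choice for convex subsets of $\uint^n$ gets strictly harder with each dimension, whereas choice for connected subsets reaches the Weihrauch degree of Weak K\H{o}nig's Lemma in dimension two. We determine how the effect of dimension depends on the local connectivity of the sets. Consider choice for the locally $k$-connected closed subsets of $\uint^n$ of covering dimension at most $d\leq n$. If $d\leq k$, it solves exactly $d$ parallel instances of the Intermediate Value Theorem. If $d>k$ and $n\leq 2k+2$, it solves exactly $n$. In every other case it is equivalent to Weak K\H{o}nig's Lemma.

Thus the dimension hierarchy extends from convex sets to all compact absolute neighbourhood retracts, and for locally $k$-connected sets it stops precisely in dimension $2k+3$. Global connectivity cannot replace local connectivity here: choice for contractible subsets of $\uint^3$ of dimension at most one is already equivalent to Weak K\H{o}nig's Lemma.
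\end{abstract}

\maketitle

\section{Introduction}

Many benchmark degrees below Weak K\H{o}nig's Lemma ($\WKL$) arise by restricting closed choice to sets of a prescribed shape. These restrictions respond to dimension in very different ways. Unrestricted choice on $\uint^n$ has the degree of $\WKL$ for all $n\geq1$, and choice for connected sets has it for all $n\geq2$ \cite{BLMP}. In contrast, Le Roux and Pauly \cite{LP} proved that choice for convex subsets of $\uint^n$ becomes strictly harder whenever $n$ increases. Kihara and Pauly \cite{KP}, who point to the recurring question of how dimension affects choice principles, gave a second proof. Both arguments cut convex sets by hyperplanes. They do not tell us whether the hierarchy reflects topological dimension or only linear structure, nor what makes such a hierarchy collapse.

We answer these questions along the classical scale of local connectivity. A compact set is locally $k$-connected, or $\LC^k$, if small spheres of dimension at most $k$ bound small discs in it. The scale begins with arbitrary closed sets ($k=-1$) and locally connected sets ($k=0$). Finite sets, convex sets, polyhedra, manifolds and all other compact absolute neighbourhood retracts (ANRs) are $\LC^k$ for every $k$.

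Our main result, Theorem \ref{thm:main}, concerns choice for the $\LC^k$ subsets of $\uint^n$ of covering dimension at most $d\leq n$. For all values of the three parameters it decides whether this principle has the degree of $\WKL$, and if not, how many parallel instances of the Intermediate Value Theorem it solves:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
parameters & strength\\ \hline
$d\leq k$ & exactly $d$ instances\\
$d>k$ and $n\leq 2k+2$ & exactly $n$ instances\\
$d>k$ and $n\geq 2k+3$ & equivalent to $\WKL$
\end{tabular}
\end{center}
In the first range the Weihrauch degree detects the dimension of the sets, and in the second that of the surrounding space. The threshold $2k+3$ is the one in the theorems of Menger--N\"obeling and van Kampen--Flores: every compact metric space of dimension $k+1$ embeds into $\R^{2k+3}$, but not every one embeds into $\R^{2k+2}$.

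The separations rest on a Baire category principle for arbitrary classes of closed sets, proved in Section \ref{sec:technique}. In Section \ref{sec:separation} we use it to extract, from any reduction, homological copies of cubes and of products of triods. The matching reductions are in Section \ref{sec:reductions}. There we also show that choice for contractible subsets of $\uint^3$ has the degree of $\WKL$, which was known for pathwise connected sets \cite{BLMP}. Section \ref{sec:zeros} applies the results to zeros and fixed points.

\subsection{Weihrauch reducibility}
We refer to \cite{BGP} for background. For multivalued functions $f,g$ between represented spaces, $f\leqW g$ means that there are computable partial functions $H,K$ on Baire space with the following property. If $p$ names an instance $x$ of $f$, then $H(p)$ names an instance of $g$, and for every name $q$ of every solution of that instance, $K(p,q)$ names an element of $f(x)$. All non-reducibility statements in Theorem \ref{thm:main} hold even if $H$ and $K$ are merely continuous. We write $f^m$ for $m$ parallel uses of $f$, and $\widehat f$ for countably many.

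Let $Q=\uint^\infty$ be the Hilbert cube, with the metric $\max_{i\geq0}2^{-i}|x_i-y_i|$. We identify $\uint^n$ with the face of $Q$ on which $x_i=0$ for all $i\geq n$. The open $\varepsilon$-neighbourhood of a set $X$ in the cube under discussion is $N_\varepsilon(X)$. A name of a point is a sequence of rational open balls containing it, the $s$-th of radius at most $2^{-s}$. Hence the points that have a name with a given prefix form an open set.

A name of a closed set $A$ lists rational open balls exhausting its complement. By compactness, the condition $A\subseteq O$ is open in the name of $A$ whenever $O$ is open. In computably compact metric spaces we can compute countable intersections of closed sets, their images and preimages under computable maps, and the element of a closed singleton \cite{Pauly}.

\subsection{Closed choice and local connectivity}
For a class $\fA$ of non-empty closed subsets of $\uint^n$, let $\Ch|_\fA$ be the problem of finding a point in a given $A\in\fA$. The class of all non-empty closed sets has the degree $\WKL\equivW\widehat{\Ch_{\{0,1\}}}$ for $1\leq n\leq\infty$, where $\Ch_{\{0,1\}}$ is choice on two points \cite{BG1,BLMP}. The convex sets give $\XC_n$. The principle $\XC_1$ is equivalent to the Intermediate Value Theorem \cite{BG2}. Taking products of intervals shows $\XC_1^m\leqW\XC_m$. Since $\Ch_{\{0,1\}}\leqW\XC_1$, we also have $\WKL\leqW\widehat{\XC_1}$.

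\begin{definition}
Let $k\geq-1$ be an integer. A compact metric space $A$ is $\LC^k$ if for each $\varepsilon>0$ there is $\delta>0$ such that, for $0\leq r\leq k$, every continuous map $S^r\to A$ with image of diameter less than $\delta$ extends to a map $D^{r+1}\to A$ with image of diameter less than $\varepsilon$. It is \emph{$k$-connected} if it is non-empty and every map $S^r\to A$ with $0\leq r\leq k$ extends to $D^{r+1}$.
\end{definition}

Both properties pass to retracts; see \cite{Borsuk} for background.

\begin{definition}
For $1\leq n\leq\infty$ and $0\leq d\leq n$, let $\LCC^k_{n,d}$ be choice for the non-empty closed $\LC^k$ subsets of $\uint^n$ of covering dimension at most $d$. Put $\LCC^k_n=\LCC^k_{n,n}$.
\end{definition}

Local connectivity is only a promise: the input contains no modulus for it. In \cite{LP}, convex choice is measured against choice for finite sets. All finite subsets of $\uint$ are already instances of $\LCC^k_{1,0}$, so we measure against $\XC_1^m$ instead.

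We use four classical facts about a compact metric space $A$ and an integer $e\geq0$ \cite{HW}.
\begin{enumerate}
\item[(D1)] If $\dim A\leq e$, every map from a closed subset of $A$ to $S^e$ extends to $A$.
\item[(D2)] If $A$ has maps with arbitrarily small fibres into polyhedra of dimension at most $e$, then $\dim A\leq e$.
\item[(D3)] If $\dim A\leq e$, the embeddings are dense among the maps $A\to\uint^{2e+1}$.
\item[(D4)] If $A\subseteq\R^{e+1}$ has empty interior, then $\dim A\leq e$.
\end{enumerate}

\section{A separation technique}
\label{sec:technique}

An interval that has looked stable for a long time can still shrink to any of infinitely many disjoint subintervals. A set that encodes it must therefore have infinitely many disjoint parts, one for each continuation. Baire category lets us arrange that these parts resemble each other.

\begin{definition}
Let $\fE$ be a class of non-empty closed subsets of $\uint^n$. A closed set $A$ \emph{splits along} $\fE$ if there are closed sets $F_1,F_2,\ldots\subseteq A$ with pairwise disjoint open neighbourhoods, such that every open subset of $\uint^n$ that includes some $F_i$ also includes a member of $\fE$.
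\end{definition}

\begin{theorem}[Splitting principle]
\label{thm:splitting}
Suppose that $\XC_1^m$ is continuously reducible to $\Ch|_\fA$. Let $\fE_0,\ldots,\fE_m$ be classes of non-empty closed sets with $\fA\subseteq\fE_0$. Assume that for each $j<m$ we can write $\fE_j=\bigcup_{l\in\N}\fE_{j,l}$ in such a way that every $A\in\fA$ which splits along some $\fE_{j,l}$ belongs to $\fE_{j+1}$. Then $\fA\cap\fE_m\neq\emptyset$.
\end{theorem}

Fix continuous witnesses $H,K$ of the reduction. Let $\cN$ be the space of sequences $J_0\supseteq J_1\supseteq\cdots$ of non-degenerate closed rational subintervals of $\uint$. It is closed in a countable product of discrete spaces, hence completely metrizable. The eventually constant sequences are dense in it.

Each $u\in\cN^m$ continuously determines a name of an instance of $\XC_1^m$, namely of the tuple of the $m$ intersections. We identify $u$ with that name, and let $A(u)\in\fA$ be the set named by $H(u)$. For open $O$, the set $\{u\mid A(u)\subseteq O\}$ is open.

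\begin{lemma}
\label{lem:branch}
Let the $j$-th component of $u\in\cN^m$ be eventually constant. Then there are closed sets $F_1,F_2,\ldots\subseteq A(u)$ with pairwise disjoint open neighbourhoods and the following property. For every $i$ and every open $O\supseteq F_i$ there are $u'$ arbitrarily close to $u$, differing from $u$ only in the $j$-th component, such that $A(u')\subseteq O$.
\end{lemma}
\begin{proof}
Write $\kappa(u,q)$ for the $j$-th coordinate of the point named by $K(u,q)$. For closed $E\subseteq\uint$ put
\[F(E)=\{a\in A(u)\mid \kappa(u,q)\in E\text{ for every name $q$ of }a\}.\]
If $a\in A(u)\setminus F(E)$, then $\kappa(u,q)\notin E$ for some name $q$ of $a$, and finite prefixes of $u$ and $q$ already force this. Thus there are open sets $B_a\ni u$ and $D_a\ni a$ such that
\begin{equation}
\label{eq:forced}
\text{if $u'\in B_a$, then each point of $A(u')\cap D_a$ has a name $q'$ with $\kappa(u',q')\notin E$.}
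\end{equation}
Taking $u'=u$ shows that $F(E)$ is closed. Disjoint sets $E$ give disjoint sets $F(E)$.

Let $J$ be the final value of the $j$-th component of $u$. Choose non-degenerate closed rational intervals $E_1,E_2,\ldots\subseteq J$, each disjoint from the closure of the union of the others, and let $F_i=F(E_i)$. Each $F_i$ is disjoint from a closed set containing all the others. If $r_i>0$ is a lower bound for its distance from them, the sets $N_{r_i/2}(F_i)$ are pairwise disjoint.

Now let $O\supseteq F_i$ be open. Apply \eqref{eq:forced} with $E=E_i$, and cover the compact set $A(u)\setminus O$ by finitely many $D_{a_1},\ldots,D_{a_s}$. Obtain $u'$ from $u$ by replacing all entries of the $j$-th component after position $t$ by $E_i$. For large $t$, the point $u'$ lies in $B_{a_1}\cap\dots\cap B_{a_s}$, and $A(u')\subseteq O\cup D_{a_1}\cup\dots\cup D_{a_s}$. Correctness of the reduction gives $\kappa(u',q')\in E_i$ for all names $q'$ of points of $A(u')$. By \eqref{eq:forced}, $A(u')$ misses $D_{a_1},\ldots,D_{a_s}$. Hence $A(u')\subseteq O$.
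\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
For $j=0,\ldots,m$ we find $w_j\in\cN^j$ and a non-empty open $B_j\subseteq\cN^{m-j}$ such that $A(v,w_j)\in\fE_j$ for all $v\in B_j$. The case $j=m$ is the claim. Start with $B_0=\cN^m$.

Let $B_j$ and $w_j$ be given, with $j<m$. By the Baire Category Theorem there is an $l$ such that
\[X=\{v\in B_j\mid A(v,w_j)\in\fE_{j,l}\}\]
is dense in a non-empty open set $B_{j+1}\times B'\subseteq B_j$, where $B'\subseteq\cN$. Choose an eventually constant $u^*\in B'$ and put $w_{j+1}=(u^*,w_j)$.

Fix $v\in B_{j+1}$, and apply Lemma \ref{lem:branch} to the component $u^*$ of $(v,u^*,w_j)$. If $O\supseteq F_i$ is open, then the open set $\{v'\in\cN^{m-j}\mid A(v',w_j)\subseteq O\}$ meets $B_{j+1}\times B'$. It therefore meets $X$, so $O$ includes a member of $\fE_{j,l}$. Thus $A(v,w_{j+1})$ splits along $\fE_{j,l}$ and belongs to $\fE_{j+1}$.
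\end{proof}

\section{Separation results for locally connected choice}
\label{sec:separation}

\begin{theorem}
\label{thm:main}
Let $k\geq-1$, $1\leq n\leq\infty$ and $0\leq d\leq n$.
\begin{enumerate}
\item If $d\leq k$, then $\XC_1^m\leqW\LCC^k_{n,d}$ if and only if $m\leq d$.
\item If $d>k$ and $n\leq 2k+2$, then $\XC_1^m\leqW\LCC^k_{n,d}$ if and only if $m\leq n$.
\item If $d>k$ and $n\geq 2k+3$, then $\LCC^k_{n,d}\equivW\WKL$.
\end{enumerate}
The same holds if the sets are in addition required to be $k$-connected.
\end{theorem}

This section proves the ``only if'' parts of (1) and (2). In both cases $k\geq0$, which we assume throughout the section. The proof is completed in Subsection \ref{subsec:menger}.

\subsection{Chains near a locally connected set}
All chains and homology groups have coefficients in $\mathbb{Z}/2$. We write $S_*(A)$ for the singular chains of $A$, and $C_*(L)$ for the cellular chains of a finite cubical complex $L$. The support $|c|$ of a singular chain is the union of the images of its simplices. The first two lemmas are classical properties of $\LC^k$ spaces; we include proofs of the forms we need.

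\begin{lemma}
\label{lem:push}
Let $A\subseteq\uint^n$ be closed and $\LC^k$, and let $\varepsilon>0$. There are an open $N\supseteq A$ and a chain map $\pi\colon S_*(N)\to S_*(A)$, defined in degrees at most $k+1$, which sends simplices to simplices, fixes those lying in $A$, and satisfies $|\pi c|\subseteq N_\varepsilon(|c|)$.
\end{lemma}
\begin{proof}
For each $\gamma>0$ there is a $\delta$ with $0<\delta\leq\gamma$ and the following property. If $1\leq r\leq k+1$, if $s\colon\Delta^r\to N_\delta(A)$ is continuous, and if $s_0\colon\partial\Delta^r\to A$ is $\delta$-close to the restriction of $s$, then $s_0$ extends to a map $\Delta^r\to A$ that is $\gamma$-close to $s$. Indeed, triangulate $\Delta^r$ so finely that $s$ and $s_0$ vary by less than $\delta$ on each simplex. Send each interior vertex $v$ to a point of $A$ within $\delta$ of $s(v)$, and extend over the remaining simplices in order of dimension. This takes at most $k+1$ successive applications of $\LC^k$, so for small $\delta$ all simplices have images as small as we like.

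Put $\delta_{k+1}=\varepsilon$, let $\delta_{r-1}$ be the $\delta$ belonging to $\gamma=\delta_r$, and let $N=N_{\delta_0}(A)$. By induction on $r$, assign to each singular $r$-simplex $s$ of $N$ a $\delta_r$-close simplex $\pi s$ of $A$ whose faces are those assigned to the faces of $s$. If $s$ lies in $A$, take $\pi s=s$.
\end{proof}

\begin{lemma}
\label{lem:finite}
Let $A\subseteq\uint^n$ be closed and $\LC^k$, let $V\subseteq\uint^n$ and $\theta>0$. For $r\leq k$, the map $H_r(A\cap V)\to H_r(A\cap N_\theta(V))$ has finite image.
\end{lemma}
\begin{proof}
Take $N$ and $\pi$ from Lemma \ref{lem:push} for $\varepsilon=\theta/2$. As $A\cap\overline V$ is compact, there is a finite union $W$ of closed balls with $A\cap V\subseteq W\subseteq N\cap N_{\theta/2}(V)$. Balls are boxes restricting finitely many coordinates, so $H_r(W)$ is finite. The map in question is the composite of $H_r(A\cap V)\to H_r(W)$ with the map induced by $\pi$.
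\end{proof}

A family of sets $(U_\sigma)$ indexed by the cells of a complex is \emph{monotone} if $U_\tau\subseteq U_\sigma$ whenever $\tau$ is a face of $\sigma$.

\begin{lemma}
\label{lem:homotopy}
Let $A\subseteq\uint^n$ be closed and $\LC^k$, let $\dim L\leq k$, let $(U_\sigma)$ be monotone, and let $\eta>0$. Suppose that $g_1,g_2,\ldots\colon C_*(L)\to S_*(A)$ are chain maps with $|g_i(\sigma)|\subseteq U_\sigma$. After passing to a subsequence and renumbering, there are linear maps $h_i\colon C_*(L)\to S_{*+1}(A)$ with
\[\partial h_i+h_i\partial=g_i+g_1\qquad\text{and}\qquad|h_i(\sigma)|\subseteq N_\eta(U_\sigma).\]
\end{lemma}
\begin{proof}
Let $\theta=\eta/(k+1)$, $V^0_\sigma=U_\sigma$ and $V_\sigma^{r+1}=N_\theta(V^r_\sigma)$. Let $0\leq r\leq k$, and suppose that the $h_i$ have been defined on all cells $\tau$ of dimension less than $r$, satisfying the equation there and $|h_i(\tau)|\subseteq V^r_\tau$. For an $r$-cell $\sigma$, the chain
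\[z_i(\sigma)=g_i(\sigma)+g_1(\sigma)+h_i(\partial\sigma)\]
is a cycle in $A\cap V^r_\sigma$. By Lemma \ref{lem:finite}, there is an infinite set of indices $i$ on which its class in $H_r(A\cap V_\sigma^{r+1})$ is constant, simultaneously for all $r$-cells $\sigma$. Keep only these indices, and let $i_1$ be the first. On the cells of dimension less than $r$ put $h'_i=h_i+h_{i_1}$. For each $r$-cell choose $h_i'(\sigma)$ in $A\cap V^{r+1}_\sigma$ with boundary
\[z_i(\sigma)+z_{i_1}(\sigma)=g_i(\sigma)+g_{i_1}(\sigma)+h'_i(\partial\sigma).\]
After renumbering, this is the induction hypothesis for $r+1$.
\end{proof}

\subsection{Cubes and products of triods}
Let $I$ be the graph with vertices $0,1$ and one edge, which we also denote by $I$. Let $Y$ be the \emph{triod}, with centre $o$, leaves $t_1,t_2,t_3$, and edges $e_i$ joining $o$ to $t_i$. Two closed cells of $I$, or of $Y$, are \emph{apart} if one of them is a leaf and the other does not contain it.

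\begin{definition}
A \emph{pattern} $P$ is a finite product of factors $I$ and $Y$, with the product cell structure. The empty product is a point. The \emph{weight} of $P$ is the number of factors $I$ plus twice the number of factors $Y$. Two cells of $P$ are \emph{apart} if they are apart in at least one factor.

A \emph{copy} of $P$ in a set $A$ is a chain map $g\colon C_*(P)\to S_*(A)$ that sends each vertex to a sum of an odd number of points, and satisfies $|g(\sigma)|\cap|g(\tau)|=\emptyset$ whenever $\sigma$ and $\tau$ are apart.
\end{definition}

Copies are a variant of the homological almost-embeddings of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}.

A \emph{frame} for $P$ is a monotone family $U=(U_\sigma)$ of finite unions of rational open balls such that $\overline{U_\sigma}\cap\overline{U_\tau}=\emptyset$ whenever $\sigma,\tau$ are apart. A copy $g$ \emph{fits} $U$ if $|g(\sigma)|\subseteq U_\sigma$ for all $\sigma$. Every copy fits some frame. To see this, cover each $|g(\tau)|$ by finitely many small balls, and let $U_\sigma$ be the union of the balls chosen for $\sigma$ and its faces. This works because faces of cells that are apart are again apart.

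Let $\fE(P)$ be the class of closed sets containing a copy of $P$, and $\fE(P,U)$ the class of those containing a copy that fits $U$. Then $\fE(P)$ is the union of the countably many classes $\fE(P,U)$.

\begin{proposition}
\label{prop:growth}
Let $A\subseteq\uint^n$ be closed and $\LC^k$, and let $P$ be a pattern with $\dim P\leq k$.
\begin{enumerate}
\item If $A$ splits along some $\fE(P,U)$, then $A$ contains a copy of $P\times I$.
\item If $A$ splits along some $\fE(P\times I,U)$, then $A$ contains a copy of $P\times Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P'$ be $P$ in case (1) and $P\times I$ in case (2), so that $\dim P'\leq k+1$. Choose $\eta>0$ such that the sets $V_\sigma=N_{2\eta}(U_\sigma)$ are still disjoint for cells of $P'$ that are apart.

Let $F_1,F_2,\ldots$ witness the splitting. Choose $0<\varepsilon_i\leq\eta$ such that the sets $N_{2\varepsilon_i}(F_i)$ are pairwise disjoint. Let $N^i$ and $\pi_i$ be given by Lemma \ref{lem:push} for $\varepsilon_i$. The open set $N^i\cap N_{\varepsilon_i}(F_i)$ contains a copy of $P'$ that fits $U$; let $g_i$ be its composite with $\pi_i$. The $g_i$ are copies of $P'$ in $A$, they lie in pairwise disjoint sets, and $|g_i(\sigma)|\subseteq N_\eta(U_\sigma)$.

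(1) Apply Lemma \ref{lem:homotopy} to the $g_i$ and the family $(N_\eta(U_\sigma))$. Define
\[G(\sigma\times0)=g_1(\sigma),\qquad G(\sigma\times1)=g_2(\sigma),\qquad G(\sigma\times I)=h_2(\sigma).\]
This is a chain map. All three chains lie in $V_\sigma$, which takes care of cells that are apart in $P$. Cells that are apart in the last factor have disjoint images because $g_1$ and $g_2$ lie in disjoint sets.

(2) Apply Lemma \ref{lem:homotopy} to the restrictions of the $g_i$ to $P\times0$. We obtain chains $h_i(\sigma)$ in $A\cap V_{\sigma\times0}$ with
\[\partial h_i(\sigma)=h_i(\partial\sigma)+g_i(\sigma\times0)+g_1(\sigma\times0).\]
For $i=1,2,3$ define
\[G(\sigma\times o)=g_1(\sigma\times0),\qquad G(\sigma\times t_i)=g_i(\sigma\times1),\qquad G(\sigma\times e_i)=g_i(\sigma\times I)+h_i(\sigma).\]
In $\partial G(\sigma\times e_i)$ the two terms $g_i(\sigma\times0)$ cancel, leaving
\[\partial G(\sigma\times e_i)=G(\partial\sigma\times e_i)+G(\sigma\times t_i)+G(\sigma\times o).\]
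So $G$ is a chain map.

All chains assigned to cells over $\sigma$ lie in $V_{\sigma\times I}$, which takes care of cells that are apart in $P$. It remains to compare $G(\sigma\times t_i)$ with $G(\tau\times\alpha)$, where $\sigma,\tau$ are arbitrary and $\alpha\in\{o,t_j,e_j\}$ with $j\neq i$. The first chain comes from $g_i$ and lies in $V_{\sigma\times1}$. The second is a sum of chains that come from $g_j$ or lie in $V_{\tau\times0}$. As $g_i$ and $g_j$ lie in disjoint sets and $V_{\sigma\times1}\cap V_{\tau\times0}=\emptyset$, the supports are disjoint.
\end{proof}

The two steps together raise the weight by two and the dimension by only one. This is the source of the factor $2$ in Theorem \ref{thm:main}.

\subsection{Obstructions}

\begin{proposition}
\label{prop:cube}
If a closed set $A$ contains a copy of $I^m$, where $m\geq1$, then $\dim A\geq m$.
\end{proposition}
\begin{proof}
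Let $g$ be the copy. For $b\in\{0,1\}$, let $A_i^b$ be the union of the $|g(\sigma)|$ over the cells $\sigma$ in the facet $x_i=b$. The compact sets $A_i^0$ and $A_i^1$ are disjoint, so there is a continuous $f_i\colon A\to\uint$ with value $b$ on $A_i^b$. The map $f=(f_1,\ldots,f_m)$ sends $|g(\sigma)|$ into the closed cell $\sigma$.

Closed cells are acyclic. By the acyclic carrier theorem, the composite of $g$ with $f$ is chain homotopic to the chain map given by triangulating the cube, through a homotopy that also stays within the closed cells. Hence the image of $g(I^m)$ represents the non-zero class of $H_m(\uint^m,\partial\uint^m)$. With $A'=f^{-1}(\partial\uint^m)$, this shows that $f_*$ is non-zero on $H_m(A,A')$.

If $\dim A<m$, then by (D1) the restriction of $f$ to $A'$ extends to a map $f'\colon A\to\partial\uint^m$. The linear homotopy from $f$ to $f'$ is constant on $A'$. So $f_*=f'_*=0$, a contradiction.
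\end{proof}

The next proposition is the Borsuk--Ulam argument for the van Kampen--Flores theorem (see \cite{Matousek}), carried out on chains as in \cite{GPPTW}.

\begin{proposition}
\label{prop:vankampen}
Let $1\leq n<\infty$. If $\uint^n$ contains a copy of a pattern $P$ of weight $w\geq1$, then $w\leq n$.
\end{proposition}
\begin{proof}
Let $Z(P)\subseteq P\times P$ be the subcomplex formed by the cells $\sigma\times\tau$ with $\sigma,\tau$ apart. Exchanging the factors is a free cellular involution of $Z(P)$. We first construct a map $D^w\to P\times P$ which turns $x\mapsto-x$ into the exchange of factors and sends $S^{w-1}$ into $Z(P)$.

For $I$, take $s\mapsto(\frac{1+s}2,\frac{1-s}2)$. The complex $Z(Y)$ is a cycle of length twelve. It consists of the path
\[(t_1,t_2),\ (t_1,o),\ (t_1,t_3),\ (o,t_3),\ (t_2,t_3),\ (t_2,o),\ (t_2,t_1)\]
and its image under the exchange. This gives an equivariant map $S^1\to Z(Y)$. Extend it to $D^2$ by contracting $Y$ to $o$ in both coordinates. For general $P$, take the product of these maps. A boundary point of the product of the discs lies on the boundary of one factor, and so is sent into $Z(P)$.

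Give $S^{w-1}$ the cell structure with two antipodal cells in each dimension. By cellular approximation in the quotients, we may assume that the equivariant map $S^{w-1}\to Z(P)$ is cellular.

Let $g$ be the copy. The shuffle cross product of singular chains commutes with the exchange of factors modulo $2$, and $|a\times b|\subseteq|a|\times|b|$. So $\sigma\times\tau\mapsto g(\sigma)\times g(\tau)$ is an equivariant chain map from $C_*(Z(P))$ to the singular chains of $\{(x,y)\in\R^n\times\R^n\mid x\neq y\}$. Follow it by $(x,y)\mapsto(x-y)/\|x-y\|_2$. Taking the image of one cell of $S^{w-1}$ in each dimension, we obtain chains $c_i\in S_i(S^{n-1})$ for $0\leq i<w$, such that $c_0$ has an odd number of points and
\[\partial c_i=c_{i-1}+Tc_{i-1}\qquad(1\leq i<w),\]
where $T$ is the antipodal map.

Their projections $\bar c_i$ to $\R P^{n-1}$ are cycles. The connecting homomorphism in the transfer sequence of the double cover \cite[Section 2.B]{Hatcher} sends $[\bar c_i]$ to $[\bar c_{i-1}]$. Since $[\bar c_0]\neq0$, it follows that $H_{w-1}(\R P^{n-1})\neq0$. Hence $w\leq n$.
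\end{proof}

\subsection{Application of the splitting principle}

\begin{theorem}
\label{thm:intrinsic}
If $d\leq k$, then $\XC_1^{d+1}$ is not continuously reducible to $\LCC^k_{n,d}$.
\end{theorem}
\begin{proof}
Suppose it is. Put $\fE_j=\fE(I^j)$ for $0\leq j\leq d+1$, decomposed according to frames. Every non-empty closed set belongs to $\fE_0$. For $j\leq d\leq k$, Proposition \ref{prop:growth}(1) supplies the hypothesis of Theorem \ref{thm:splitting}. So some instance of $\LCC^k_{n,d}$ contains a copy of $I^{d+1}$. This contradicts Proposition \ref{prop:cube}.
\end{proof}

\begin{theorem}
\label{thm:ambient}
If $n\leq2k+2$, then $\XC_1^{n+1}$ is not continuously reducible to $\LCC^k_n$.
\end{theorem}
\begin{proof}
Suppose it is. Let $P_{2r}=Y^r$ and $P_{2r+1}=Y^r\times I$, so that $P_j$ has weight $j$. Put $\fE_j=\fE(P_j)$ for $j\leq n$, decomposed according to frames, and $\fE_{n+1}=\emptyset$. We check the hypothesis of Theorem \ref{thm:splitting}.

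If $j<n$, then $j\in\{2r,2r+1\}$ with $\dim Y^r=r\leq k$. By Proposition \ref{prop:growth}, an $\LC^k$ set that splits along some $\fE(P_j,U)$ belongs to $\fE_{j+1}$.

For $j=n$ we must show that no set splits along any $\fE(P_n,U)$. If one did, then so would the whole cube $\uint^n$. The cube is $\LC^{k'}$ for every $k'$, so by Proposition \ref{prop:growth}(1) it would contain a copy of $P_n\times I$. That pattern has weight $n+1$, and Proposition \ref{prop:vankampen} rules this out.

Theorem \ref{thm:splitting} now gives $\fE_{n+1}\neq\emptyset$, a contradiction.
\end{proof}

\section{Reductions to locally connected and contractible choice}
\label{sec:reductions}

We construct our sets in the Hilbert cube, and then move them into a finite-dimensional cube by an effective form of the Menger--N\"obeling theorem.

\begin{lemma}
\label{lem:embed}
Let $M\subseteq Q$ be co-c.e.\ closed with $\dim M\leq e<\infty$. There is a computable map $\iota\colon Q\to\uint^{2e+1}$ that is injective on $M$. For every class $\fA$ of non-empty closed subsets of $M$, we have $\Ch|_\fA\leqW\Ch|_{\{\iota[A]\mid A\in\fA\}}$.
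\end{lemma}
\begin{proof}
Consider the complete computable metric space of maps $Q\to\uint^{2e+1}$. Let $E_s$ be the set of those $f$ with $f(x)\neq f(y)$ for all $x,y\in M$ at distance at least $2^{-s}$. By computable compactness, the $E_s$ are uniformly c.e.\ open. They are dense by (D3) and the Tietze extension theorem. The computable Baire Category Theorem \cite{Brattka} yields a computable $\iota\in\bigcap_sE_s$.

From $A\subseteq M$ we can compute $\iota[A]$. From $z\in\iota[A]$ we can compute the singleton $M\cap\iota^{-1}(z)$, and hence its element, which lies in $A$.
\end{proof}

\subsection{Menger sets}
\label{subsec:menger}
For $j\geq0$, let $O_j$ be the union of the open middle thirds of the intervals $[a3^{-j},(a+1)3^{-j}]$, $0\leq a<3^j$. The Cantor set is $\uint\setminus\bigcup_jO_j$. We use Menger's construction of universal compacta, admitting one new coordinate at each level:
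\[M_e=\{x\in Q\mid\text{for every $j$, at most $e$ indices $i\leq j$ satisfy }x_i\in O_j\}.\]
This is a non-empty co-c.e.\ closed set.

\begin{lemma}
\label{lem:menger}
For $e\geq0$, the set $M_e$ has dimension at most $e$, is $(e-1)$-connected, and is $\LC^{e-1}$.
\end{lemma}
\begin{proof}
Let $R_j\subseteq Q$ be defined by the conditions of the levels below $j$. Thus $R_0=Q$ and $\bigcap_jR_j=M_e$. Membership in $R_j$ and in $R_{j+1}$ depends only on $x_0,\ldots,x_j$. Let $G_j$ and $G'_j$ be their respective projections to $\uint^{j+1}$. Then $G_j$ is a subcomplex of the cubical grid of mesh $3^{-j}$, and $G_j'$ consists of its points with at most $e$ coordinates in $O_j$. In particular, $G'_j$ contains the $e$-skeleton of $G_j$.

Let $\varphi_j\colon\uint\to\uint$ collapse the outer thirds of each grid interval to its endpoints and stretch the middle third linearly. We apply $\varphi_j$ coordinatewise. The segment from $x$ to $\varphi_j(x)$ stays in the smallest closed cell containing $x$, and a coordinate outside $O_j$ stays outside $O_j$ along it. So for $x\in G'_j$ this segment lies in $G'_j$ and ends in the $e$-skeleton of $G_j$.

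The maps $x\mapsto\varphi_j(x_0,\ldots,x_j)$ send $M_e$ into polyhedra of dimension at most $e$, and the diameters of their fibres tend to zero. By (D2), $\dim M_e\leq e$.

Let $0\leq r<e$, and let $f\colon D^{r+1}\to R_j$ satisfy $f[S^r]\subseteq M_e$. We claim that there is a map $f'\colon D^{r+1}\to R_{j+1}$ that agrees with $f$ on $S^r$ and is within $2\cdot3^{-j}$ of $f$. We change only the coordinates $0,\ldots,j$, so we regard $f$ as a map into $G_j$. The map $\varphi_jf$ sends $S^r$ into the $e$-skeleton. Treat the cells of dimension greater than $e$ in decreasing order of dimension, as in the proof of cellular approximation: since $r+1\leq e$, we can perturb the map inside the open cell to miss a point, and then project radially to the boundary of the cell. The result is a map $f''$ into the $e$-skeleton that agrees with $\varphi_jf$ on $S^r$. Each $f''(z)$ lies in the smallest closed cell containing $f(z)$, hence within $3^{-j}$ of $f(z)$. Define $f'$ as a rescaled copy of $f''$ on a slightly smaller disc. On the remaining collar, let it run through the segments from $\varphi_jf(z)$ to $f(z)$, for $z\in S^r$. For a thin enough collar this proves the claim.

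Iterating the claim and taking the uniform limit, we obtain a map $D^{r+1}\to M_e$ that agrees with $f$ on $S^r$ and is within $3^{1-j}$ of $f$. Since $R_0$ is convex, $M_e$ is $(e-1)$-connected. Given $\varepsilon>0$, choose $j$ with $3^{1-j}<\varepsilon/3$. The set $R_j$ is the product of a finite polyhedron and a Hilbert cube, so all sufficiently small $r$-spheres in $M_e$ bound discs of diameter less than $\varepsilon/3$ in $R_j$. They therefore bound discs of diameter less than $\varepsilon$ in $M_e$.
\end{proof}

\begin{proposition}
\label{prop:lower}
Let $k\geq-1$. Then $\WKL\leqW\LCC^k_{2k+3,k+1}$, and $\XC_1^n\leqW\LCC^k_{n,k+1}$ for all finite $n\geq\max\{1,k+1\}$. Both reductions use only $k$-connected sets.
\end{proposition}
\begin{proof}
Put $M=M_{k+1}$. Let $B=\prod_i[a_i,b_i]\subseteq Q$ be a box with all $a_i\leq b_i$ in the Cantor set. Moving each coordinate to the nearest point of $[a_i,b_i]$ either leaves it unchanged or puts it outside all $O_j$. This map therefore retracts $M$ onto $M\cap B$. By Lemma \ref{lem:menger}, $M\cap B$ is non-empty, $k$-connected and $\LC^k$, and has dimension at most $k+1$.

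Let $c\colon\uint\to\uint$ be the Cantor function, which is computable. For a non-empty closed interval $J$, the set $c^{-1}(J)$ is a non-empty closed interval with endpoints in the Cantor set. Given an instance $(J_i)_{i\in\N}$ of $\widehat{\XC_1}$, compute $M\cap\prod_ic^{-1}(J_i)$. Any point $x$ of this set yields the solution $(c(x_i))_{i\in\N}$. Since $\WKL\leqW\widehat{\XC_1}$, Lemma \ref{lem:embed} gives the first reduction.

Given $n$ intervals, use $c^{-1}(J_i)$ for $i<n$ and $\{0\}$ for $i\geq n$. The resulting set lies in $\uint^n$, which gives the second reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), boxes in $\uint^d$ show $\XC_1^d\leqW\LCC^k_{n,d}$, and Theorem \ref{thm:intrinsic} excludes larger exponents. Part (2) follows from Proposition \ref{prop:lower} and Theorem \ref{thm:ambient}. Part (3) follows from Proposition \ref{prop:lower}, as every restriction of closed choice on a cube is reducible to $\WKL$. All sets used in the reductions are $k$-connected.
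\end{proof}

\begin{corollary}
For every $k\geq0$,
\[\LCC^k_1\leW\LCC^k_2\leW\cdots\leW\LCC^k_{2k+3}\equivW\LCC^k_{2k+4}\equivW\cdots\equivW\WKL.\]
For $n\leq2k+2$, we have $\XC_m\leqW\LCC^k_n$ if and only if $m\leq n$.
\end{corollary}
\begin{proof}
Take $d=n$ in Theorem \ref{thm:main}, and use $\XC_1^m\leqW\XC_m\leqW\LCC^k_m$.
\end{proof}

\begin{corollary}
\label{cor:anr}
Let $\fA$ be a class of non-empty compact ANRs in $Q$ that contains all boxes, including degenerate ones, in the finite-dimensional cubes. Let $\fA_d$ consist of its members of dimension at most $d<\infty$. Then $\XC_1^m\leqW\Ch|_{\fA_d}$ if and only if $m\leq d$. In particular, $\Ch|_{\fA_d}\leW\Ch|_{\fA_{d+1}}$.
\end{corollary}
\begin{proof}
We have $\XC_1^d\leqW\Ch|_{\fA_d}\leqW\LCC^d_{\infty,d}$.
\end{proof}

This gives strict hierarchies for topological cells, manifolds with boundary, polyhedra and absolute retracts, however wildly they are embedded. The inequality $\XC_n\leW\XC_{n+1}$ of \cite{LP} follows in the same way.

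\subsection{Contractible sets}
Convex sets are contractible as well as locally contractible. We show that the global property alone yields no hierarchy beyond dimension three.

\begin{theorem}
\label{thm:contractible}
Choice for the contractible closed subsets of $\uint^3$ of dimension at most one is equivalent to $\WKL$.
\end{theorem}
\begin{proof}
The points of our sets will describe an order in which binary questions are decided, together with the decisions made so far. Let $W$ be the set of pairs $(\prec,x)$, where $\prec$ is a strict linear order on $\N$ and $x\in[-1,1]^\N$, such that
\[i\prec j\ \text{ and }\ x_j\neq0\quad\Longrightarrow\quad|x_i|=1.\]
This is a co-c.e.\ closed subset of $\{0,1\}^{\N\times\N}\times[-1,1]^\N$. Define $\Theta(\prec,x)=(x,z)$, where $z_{ij}=|x_i|$ if $i\prec j$, and $z_{ij}=0$ otherwise. Then $D=\Theta[W]$ is a co-c.e.\ closed subset of $[-1,1]^\N\times\uint^{\N\times\N}$, which we identify with $Q$.

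Listed according to $\prec$, the coordinates $x_0,\ldots,x_l$ have the form $(\pm1,\ldots,\pm1,s,0,\ldots,0)$. So the projection of $D$ to the coordinates with indices at most $l$ is a finite union of segments. By (D2), $\dim D\leq1$.

Put $\lambda_i=2^{-i-1}$ and $a_i=\sum_{j\prec i}\lambda_j$; the latter depends continuously on $\prec$. For $t\in\uint$, let $x^t_i$ have the sign of $x_i$ and the absolute value
\[\min\bigl\{|x_i|,\ \max\{0,(t-a_i)/\lambda_i\}\bigr\}.\]
Then $x^1=x$. If $i\prec j$ and $x_j^t\neq0$, then $t>a_j\geq a_i+\lambda_i$, so $|x^t_i|=|x_i|=1$. Thus $(\prec,x^t)\in W$. The point $\Theta(\prec,x)$ determines $x$, and for each $i$ with $x_i\neq0$ it determines which $j$ satisfy $i\prec j$. Hence it determines $\Theta(\prec,x^t)$. As $W\times\uint\to D\times\uint$ is a quotient map, we obtain a continuous deformation $\Theta(\prec,x)\mapsto\Theta(\prec,x^t)$ of $D$.

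We reduce $\widehat{\Ch_{\{-1,1\}}}\equivW\WKL$. While reading non-empty sets $S_i\subseteq\{-1,1\}$, list without repetition the pairs $(i_1,b_1),(i_2,b_2),\ldots$ for which we discover $S_{i_s}=\{b_s\}$. The list may be finite or infinite. When $(i_s,b_s)$ appears, impose on $W$ the closed conditions that $x_{i_s}=b_s$ and that $i_s\prec j$ for all $j\notin\{i_1,\ldots,i_s\}$. This computes a closed set $W'\subseteq W$, and hence $A=\Theta[W']$. The set $A$ is non-empty: order the listed indices first, and put $x_j=0$ for all others.

Let $t_0=\sum_s\lambda_{i_s}$. On $W'$ we have $a_i+\lambda_i\leq t_0$ for listed $i$, and $a_i\geq t_0$ for all other $i$. So for $t\in[t_0,1]$ the deformation preserves $A$. At $t=t_0$ it sets all unlisted $x_i$ to zero, and thereby sends $A$ to a single point. Thus $A$ is contractible.

Given $(x,z)\in A$, we can verify for each $i$ one of the inequalities $x_i>-1$ and $x_i<1$. The first implies $1\in S_i$, and the second implies $-1\in S_i$. Lemma \ref{lem:embed}, applied to $D$, moves the reduction into $\uint^3$.
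\end{proof}

\begin{question}
Let $k\geq0$. Is choice for the contractible $\LC^k$ subsets of $\uint^{2k+3}$ equivalent to $\WKL$?
\end{question}

\subsection{Sets without computable points}
Computable instances of $\XC_n$ have computable solutions \cite{LZ}, and this alone separates convex choice from $\WKL$. For $k+2\leq n\leq2k+2$, the separation of $\LCC^k_n$ from $\WKL$ cannot be explained in this way.

\begin{proposition}
\label{prop:nopoints}
For each $k\geq0$ there is a non-empty co-c.e.\ closed $\LC^k$ set $A\subseteq\uint^{k+2}$ of dimension at most $k+1$ without computable points.
\end{proposition}
\begin{proof}
Call the sum of the side lengths of a box its \emph{size}. As in the singular coverings of Kreisel--Lacombe and Zaslavski\u{\i}--Tse\u{\i}tin (see \cite{LZ}), enumerate open rational boxes of total size at most $1/2$ that cover the computable points of $\R^{k+2}$. After each new box, repeatedly replace two intersecting boxes by the smallest box containing both, until the boxes are disjoint. This never increases the total size. In the limit we obtain disjoint open boxes $R_i$ of total size at most $1/2$, whose union $U$ is c.e.\ open.

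The projection of $U$ to the $j$-th axis has measure at most $1/2$. Its complement in $\uint$ is therefore a non-empty co-c.e.\ closed set, and so is the convex hull $[a_j,b_j]$ of that complement. Let $B=\prod_j[a_j,b_j]$ and $A=B\setminus U$. The set $A$ is co-c.e.\ closed, contains the corners of $B$, and has no computable point. By (D4), $\dim A\leq k+1$. The projections of $R_i$ avoid all $a_j$ and $b_j$, so each $R_i$ is either disjoint from $B$ or contained in it. In the latter case $\partial R_i\subseteq A$.

Given $\varepsilon>0$, only finitely many $R_i$ have diameter at least $\varepsilon$. Choose $0<\delta\leq\varepsilon$ such that, in each of these, radial projection from the centre to the boundary is defined at all points within $\delta$ of the boundary and moves them by less than $\varepsilon$. Let $r\leq k$, and let $f\colon S^r\to A$ have image of diameter less than $\delta$. Extend $f$ to $D^{r+1}$ within the convex hull of its image. On each $f^{-1}(R_i)$, replace $f$ by its radial projection to $\partial R_i$. In the boxes of diameter less than $\varepsilon$, first perturb $f$ near the centre so that it misses the centre; this is possible as $r+1<k+2$. The diameters of the $R_i$ tend to zero, so the modifications converge uniformly. The result extends the original sphere to a disc in $A$ of diameter less than $3\varepsilon$.
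\end{proof}

\begin{corollary}
If $d>k$ and $k+2\leq n\leq2k+2$, then $\LCC^k_{n,d}$ is strictly below $\WKL$, but cannot be solved by finitely many consecutive uses of finite-dimensional convex choice.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:main}(2). On a computable input, each consecutive query to convex choice can be given a computable answer. This would produce a computable point in the set from Proposition \ref{prop:nopoints}.
\end{proof}

\section{Finding zeros and fixed points}
\label{sec:zeros}

From a continuous $f\colon\uint^n\to\R$ we can compute its zero set, and from a closed set we can compute a function with exactly that zero set. Theorem \ref{thm:main} is therefore also a result on root finding. For example, finding a zero of a function of $n$ variables whose zero set is $\LC^k$ requires the full strength of $\WKL$ if and only if $n\geq2k+3$.

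For a norm on $\R^n$, let $\Fix_{\|\cdot\|}$ be the problem of finding a fixed point of a map $\uint^n\to\uint^n$ that is $1$-Lipschitz for that norm. For the Euclidean norm, Neumann \cite{Neumann} proved it equivalent to $\XC_n$. For norms such as $\ell_1$ and $\ell_\infty$, the fixed point sets need not be convex. The dimension bound nevertheless survives.

\begin{corollary}
For every norm on $\R^n$, we have $\XC_1^{n+1}\nleqW\Fix_{\|\cdot\|}$. For the $\ell_p$-norms with $1\leq p\leq\infty$, we also have $\XC_1^n\leqW\Fix_{\|\cdot\|}$, and the degree increases strictly with $n$.
\end{corollary}
\begin{proof}
The fixed point set of a $1$-Lipschitz map $f$ is a retract of the cube. This is a special case of a theorem of Bruck \cite{Bruck}, and we recall the argument. For $0<\lambda<1$, let $R_\lambda(x)$ be the fixed point of the contraction $y\mapsto(1-\lambda)x+\lambda f(y)$. The maps $R_\lambda$ are $1$-Lipschitz and fix the fixed points of $f$, and $R_\lambda-fR_\lambda\to0$ uniformly as $\lambda\to1$. By the Arzel\`a--Ascoli theorem, a subsequence converges to the desired retraction. Hence $\Fix_{\|\cdot\|}\leqW\LCC^n_n$, and Theorem \ref{thm:intrinsic} gives the first claim.

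From an instance $J$ of $\XC_1$ we can compute nested rational intervals $J_s$ with intersection $J$. If $p_s$ is the nearest point map onto $J_s$, then $\sum_s2^{-s-1}p_s$ is $1$-Lipschitz and has fixed point set $J$. A product of $n$ such maps is $1$-Lipschitz for each $\ell_p$-norm, which gives the second claim. Finally, passing from $f$ to $(x,t)\mapsto(f(x),0)$ reduces dimension $n$ to dimension $n+1$. This reduction is strict by the first two claims.
\end{proof}

\section{Related work}

The hierarchy for convex sets is due to Le Roux and Pauly \cite{LP}, who separate its levels by encoding finite sets as simplices. Kihara and Pauly \cite{KP} bound the levels from above by sorting problems. Brattka, Le Roux, Miller and Pauly \cite{BLMP} obtain the degree of $\WKL$ for connected sets from dimension two on, and for pathwise connected sets from dimension three on. Theorem \ref{thm:main}(3) with $k=0$ and Theorem \ref{thm:contractible} strengthen the latter result in two different directions. Baire category was used for Weihrauch separations in \cite{BG2,LP}.

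Computable points in co-c.e.\ closed sets of a given shape were studied by Le Roux and Ziegler \cite{LZ} and by Kihara \cite{Kihara}, who constructed a contractible planar dendroid without computable points. Such non-uniform results do not determine the Weihrauch degree, as Proposition \ref{prop:nopoints} and Theorem \ref{thm:ambient} together illustrate.

The two separations have classical topological ancestors. Behind Theorem \ref{thm:intrinsic} stands the Borsuk--Sieklucki theorem, by which a $d$-dimensional compact ANR contains no uncountable family of disjoint $d$-dimensional closed sets (see \cite{BDJKS}). Behind Theorem \ref{thm:ambient} stands Moore's theorem \cite{Moore} that the plane contains no uncountable family of disjoint triods. Products of triods serve as obstructions to embeddability in the work of Skopenkov \cite{Skopenkov}. The method of building a chain map by a pigeonhole argument on homology modulo $2$, and then applying a van Kampen obstruction, was used by Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} to bound Helly numbers. The map from $M_e$ onto $Q$ in Proposition \ref{prop:lower} is modelled on Dranishnikov's maps from Menger compacta onto the Hilbert cube \cite{Dranishnikov}.

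\end{document}
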